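# A nonlinearity theorem for cocycles, and an application to geometric actions of Aut(Fₙ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for $n\ge 3$, no finite-index subgroup of $\mathrm{Aut}(F_n)$ acts faithfully on a connected manifold preserving a rigid geometric structure and a probability measure. The same holds for $\mathrm{Out}(F_n)$ when $n\ge 4$. There is no restriction on the dimension of the manifold. In particular, $\mathrm{Aut}(F_n)$ is a group of isometries of some closed pseudo-Riemannian manifold if and only if $n\le 2$. The main step extends the nonlinearity theorem of Formanek and Procesi from representations to measurable cocycles.

*Key words:* rigid geometric structures; Zimmer program; automorphisms of free groups; algebraic hull; Borel density theorem

## 1 Introduction

A geometric structure is rigid, roughly speaking, when its automorphisms are determined by a finite jet at one point. Pseudo-Riemannian metrics, affine connections and projective structures are rigid, as are conformal structures in dimension at least three. The program of Zimmer and Gromov asks which groups can preserve such a structure together with a finite volume; see [5, 7, 14].

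The standard examples are linear groups. The derivative of a general action, however, is a cocycle rather than a representation, so the nonlinearity of a group does not by itself exclude an action. This paper treats the automorphism groups of free groups, which are among the best-known nonlinear groups.

### 1.1 Rigid actions

We use only the following consequence of rigidity.

**Definition 1.1.** An action of a group $\Gamma$ on a manifold $M$ is *rigid* if it is induced by a homomorphism $\rho\colon\Gamma\to\mathcal G$, where $\mathcal G$ is a Lie group acting continuously and properly by automorphisms of a principal $P$-bundle $\hat M\to M$, and $P$ is a closed subgroup of a real general linear group.

The group $\mathcal G$ may have infinitely many components. If $M$ is connected, every action preserving a rigid geometric structure in Gromov's sense is rigid, because the automorphism group is a Lie group acting properly on a frame bundle of sufficiently high order [14, Sections 1.5 and 1.6]. For the classical structures listed above, see also [16].

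Much is known for special geometries. The isometry group of a closed Riemannian manifold is a compact Lie group, hence linear. For closed Lorentzian manifolds, Zimmer excluded infinite discrete Kazhdan groups [19]. Frances proved that a finitely generated discrete group of isometries is virtually nilpotent or, up to finite groups, Kleinian [9]. No comparable description appears to be available in arbitrary signature.

### 1.2 The theorem of Formanek and Procesi

**Definition 1.2.** A subgroup $B$ of a group $\Gamma$ is an *FP-subgroup* if there are a group $F$, homomorphisms $a,b\colon F\to\Gamma$ with commuting images, and $t\in\Gamma$, such that $B=b(F)$ and
$$t\,a(g)b(g)\,t^{-1}=a(g)\qquad\text{for all } g\in F. \tag{1.1}$$

**Theorem 1.3** (Formanek–Procesi [8]). *In any finite-dimensional linear representation of a group, the image of an FP-subgroup is nilpotent-by-abelian-by-finite. In particular, it is virtually solvable.*

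The conjugations by elements of a free factor $F_{n-1}<F_n$ form an FP-subgroup of $\mathrm{Aut}(F_n)$; see Section 5.2. Thus $\mathrm{Aut}(F_n)$ is not linear for $n\ge3$.

It nevertheless has faithful, real-analytic, volume-preserving actions on closed manifolds, namely on $\mathrm{Hom}(F_n,K)=K^n$ for $K$ a compact, connected, nonabelian Lie group. These actions are ergodic for $n\geq 3$, by work of Goldman [13] and Gelander [12]. This leads to the following question.

**Question 1.4.** For $n\ge 3$, does $\mathrm{Aut}(F_n)$, or a subgroup of finite index, act faithfully on some closed manifold preserving a volume and a rigid geometric structure?

The obstructions known to us either concern a special geometry, as above, or require the dimension to be small compared with $n$. Examples of the second kind are the theorems of Bridson and Vogtmann on spheres [3], and of Furman and Monod on actions of products [10].

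### 1.3 Results

Our first result is a version of Theorem 1.3 for cocycles. No integrability is assumed.

**Theorem 1.5.** *Let a countable group $\Gamma$ act on a standard probability space $(X,\mu)$, preserving $\mu$. Let $\alpha\colon\Gamma\times X\to\mathrm{GL}(V)$ be a measurable cocycle, where $V$ is a finite-dimensional real vector space, and let $B\le\Gamma$ be an FP-subgroup. Then on almost every $B$-ergodic component of $\mu$, the restriction of $\alpha$ to $B$ is cohomologous to a cocycle with values in an amenable real algebraic subgroup of $\mathrm{GL}(V)$.*

Its geometric consequence is the following.

**Theorem 1.6.** *Let $B$ be an FP-subgroup of a countable group $\Gamma$, and let $\Gamma_0\le\Gamma$ have finite index. For every rigid action of $\Gamma_0$ preserving a Borel probability measure, $\rho(B\cap\Gamma_0)$ is amenable as an abstract group.*

This answers Question 1.4 in the negative, in all dimensions and without assuming compactness.

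**Corollary 1.7.** *Let $\Gamma_0$ have finite index in $\mathrm{Aut}(F_n)$ with $n\ge3$, or in $\mathrm{Out}(F_n)$ with $n\ge4$. Then $\Gamma_0$ has no faithful action on a connected manifold preserving a rigid geometric structure and a Borel probability measure.*

*Moreover, $\mathrm{Aut}(F_n)$ embeds in the isometry group of some closed, connected pseudo-Riemannian manifold if and only if $n\le2$.*

Neither hypothesis in the first statement can simply be omitted. The actions on $K^n$ preserve a probability measure, and every countable group acts by deck transformations on some noncompact Riemannian manifold.

We do not settle the case of closed manifolds with no invariant measure, nor that of $\mathrm{Out}(F_3)$. Mapping class groups are also left open; there the method of Formanek and Procesi is known to fail already for representations [2].

The proof of Theorem 1.5 attaches to each subgroup $\Delta\le\Gamma$ a measurable family of Lie algebras $\mathfrak h_\Delta(x)$. This is an infinitesimal form of Zimmer's algebraic hull [18, Section 9.2], defined without ergodicity so that different subgroups can be compared at the same point.

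Put $A=a(F)$ and $D=\{a(g)b(g):g\in F\}$. The noncompact semisimple parts of the hulls of $A$ and $B$ are complementary, and the Borel density theorem shows that the hull of $D$ projects onto both. If the part belonging to $B$ is nonzero, a Dynkin index is therefore strictly larger for $D$ than for $A$. But $D$ and $A$ are conjugate, so the two indices have the same integral.

## 2 Background

Throughout, $G=\mathrm{GL}(V)$ and $\mathfrak g=\mathfrak{gl}(V)$. All Lie algebras are real, and $\mathfrak{sl}_2=\mathfrak{sl}_2(\mathbb R)$. Relations between measurable families are understood to hold almost everywhere.

### 2.1 Amenable Lie algebras

For a Lie algebra $\mathfrak l$, let $\mathfrak l^+$ be the subalgebra generated by all homomorphic images of $\mathfrak{sl}_2$. Call $\mathfrak l$ *amenable* if $\mathfrak l^+=0$, or equivalently if its Levi factors are compact. A Lie group with finitely many components and amenable Lie algebra is amenable.

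Let $\mathfrak r(\mathfrak l)$ be the largest amenable ideal. The quotient $\mathfrak l/\mathfrak r(\mathfrak l)$ is semisimple without compact factors. On subalgebras of $\mathfrak g$, the map $\mathfrak l\mapsto\mathfrak r(\mathfrak l)$ is semialgebraic, hence Borel.

Two observations will be used repeatedly.

**(L1)** If $p\colon\mathfrak l\to\mathfrak m$ is a surjective homomorphism, then every homomorphism $\mathfrak{sl}_2\to\mathfrak m$ lifts to $\mathfrak l$, by Levi's theorem. Hence $p(\mathfrak l^+)=\mathfrak m^+$.

**(L2)** Let $q$ be a positive semidefinite form on an $\mathfrak l$-module $E$. If $\mathfrak l^+$ preserves $\mathbb Rq$, then it acts trivially on $E/\ker q$. Indeed, $\mathfrak{sl}_2$ has no nonzero homomorphism to $\mathbb R$ or to a compact Lie algebra.

### 2.2 Borel density theorem

The letter $W$ always denotes a finite direct sum of $G$-modules $V^{\otimes i}\otimes(V^*)^{\otimes j}$. Let $\mathrm{Gr}\,W$ be the compact space of all linear subspaces of $W$. For $\nu\in\mathrm{Prob}(\mathrm{Gr}\,W)$, write $G_\nu$ for the stabilizer of $\nu$ and $\mathfrak g_\nu$ for its Lie algebra.

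An element $\xi\in\mathfrak g$ lies in $\mathfrak g_\nu$ exactly when $\int\xi f\,d\nu=0$ for all smooth functions $f$. Thus $\mathfrak g_\nu$ is a Borel function of $\nu$.

**Theorem 2.1** (Furstenberg [11]; Zimmer [18, Section 3.2]).

1. *The $G$-orbits in $\mathrm{Prob}(\mathrm{Gr}\,W)$ are locally closed. The stabilizers are real algebraic, and in particular have finitely many components.*
2. *The algebra $\mathfrak g_\nu^+$ fixes every point in the support of $\nu$.*

Part (2) is the form of Borel density that we need. To see it, note that $\mathfrak g_\nu^+$ is generated by elements that are diagonalizable over $\mathbb R$ on $W$. Every orbit in $\mathrm{Gr}\,W$ of the flow of such an element converges, so an invariant probability measure is supported on fixed points.

### 2.3 Boundaries

**Theorem 2.2** (see [1, Section 2] and [18, Section 4.3]). *Every countable group $A$ has a nonsingular action on a standard probability space $\Omega$ with the following properties.*

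1. *For every standard nonsingular $A$-space $X$, the diagonal action on $\Omega\times X$ is amenable. In particular, for any cocycle of this action into $G$ and any compact metrizable $G$-space $Z$, there is an equivariant measurable map $\Omega\times X\to\mathrm{Prob}(Z)$.*
2. *Every equivariant measurable map from $\Omega$ to a separable metric space with an isometric $A$-action is essentially constant.*

One can take for $\Omega$ the Poisson boundary of a symmetric generating measure on $A$.

### 2.4 The infinitesimal hull

Let a countable group $\Gamma$ act nonsingularly on $(X,\mu)$, let $\alpha\colon\Gamma\times X\to G$ be a measurable cocycle, and let $\Delta\le\Gamma$.

A *$\Delta$-field* is a measurable map $\nu\colon X\to\mathrm{Prob}(\mathrm{Gr}\,W)$, for some $W$, satisfying
$$\nu(\gamma x)=\alpha(\gamma,x)\nu(x)\qquad\text{for all }\gamma\in\Delta.$$
A $\Delta$-field of Dirac masses is an invariant family of subspaces of $W$, which we call a *$\Delta$-subbundle*. Its rank may vary.

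A *$\Delta$-bundle* is a quotient $E=E'/E''$ of $\Delta$-subbundles $E''\subseteq E'$. Duals and tensor products of $\Delta$-bundles are naturally $\Delta$-bundles.

The *product* of two $\Delta$-fields is their product measure on
$$\mathrm{Gr}\,W_1\times\mathrm{Gr}\,W_2\subset\mathrm{Gr}(W_1\oplus W_2).$$
Its stabilizer is the intersection of the two stabilizers. We can therefore choose $\Delta$-fields $\nu_1,\nu_2,\dots$ such that the algebras $\mathfrak g_{\nu_k(x)}$ decrease, and $\int\dim\mathfrak g_{\nu_k(x)}\,d\mu$ tends to the infimum of this integral over all $\Delta$-fields.

**Definition 2.3.** The *hull* of $\Delta$ is the family $\mathfrak h_\Delta(x)=\bigcap_k\mathfrak g_{\nu_k(x)}$.

For every $\Delta$-field $\nu$ we have $\mathfrak h_\Delta\subseteq\mathfrak g_\nu$, since otherwise the products of $\nu$ with the $\nu_k$ would lower the infimum. In particular, the hull is independent of the chosen sequence. The following properties are immediate.

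**(H1)** The hull $\mathfrak h_\Delta$ preserves every $\Delta$-subbundle, and so acts on every $\Delta$-bundle.

**(H2)** If $\Delta'\le\Delta$, then $\mathfrak h_{\Delta'}\subseteq\mathfrak h_\Delta$.

**(H3)** For $\gamma\in\Gamma$, we have $\mathfrak h_{\gamma\Delta\gamma^{-1}}(\gamma x)=\mathrm{Ad}\,\alpha(\gamma,x)\,\mathfrak h_\Delta(x)$.

If $\Delta$ normalizes a subgroup $N$, then (H3) says that $\mathfrak h_N$ is a $\Delta$-subbundle of $X\times\mathfrak g$. By (H1), it follows that $[\mathfrak h_\Delta,\mathfrak h_N]\subseteq\mathfrak h_N$.

The next statement is the usual cocycle reduction argument, in a form that does not need ergodicity.

**Lemma 2.4.**

1. *If $\mathfrak h_\Delta$ is amenable, then on almost every $\Delta$-ergodic component, $\alpha|_\Delta$ is cohomologous to a cocycle into an amenable real algebraic subgroup of $G$.*
2. *If $\mathfrak h_\Delta$ acts trivially on a $\Delta$-bundle $E$, then $E$ carries a measurable $\Delta$-invariant inner product.*

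*Proof.* Let $X_k$ be the set on which $k$ is the first index with $\mathfrak g_{\nu_k(x)}=\mathfrak h_\Delta(x)$. These sets are $\Delta$-invariant and partition $X$, so we may work on one of them.

By Theorem 2.1(1), the $G$-orbits in the target of $\nu_k$ admit a Borel transversal. Let $\tau(x)$ be the point of the transversal in the orbit of $\nu_k(x)$. The map $\tau$ is $\Delta$-invariant. By the von Neumann selection theorem, there is a measurable map $g\colon X_k\to G$ with $\nu_k(x)=g(x)\tau(x)$. Then
$$g(\gamma x)^{-1}\alpha(\gamma,x)g(x)\in G_{\tau(x)}\qquad\text{for all }\gamma\in\Delta. \tag{2.1}$$
The Lie algebra of $G_{\tau(x)}$ is conjugate to $\mathfrak h_\Delta(x)$, and $\tau$ is constant on almost every ergodic component. This proves (1).

For (2), write $E=E'/E''$. Before making the construction above, replace each $\nu_k$ by its product with the Dirac fields of $E'$ and $E''$. Then $g(x)^{-1}E(x)$ depends only on $\tau(x)$; call it $E_{\tau(x)}$.

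The group $G_\tau$ acts on $E_\tau$ through a finite group, since it has finitely many components and its Lie algebra acts trivially. Choose a $G_\tau$-invariant inner product $q_\tau$ on $E_\tau$, measurably in $\tau$. By (2.1), the family $g(x)q_{\tau(x)}$ is $\Delta$-invariant. ∎

## 3 Hulls of subgroups

From now on, $\Gamma$ preserves the probability measure $\mu$. Fix $\Delta\le\Gamma$ and put
$$\mathfrak s=\mathfrak h_\Delta/\mathfrak r(\mathfrak h_\Delta).$$
This is a $\Delta$-bundle of semisimple Lie algebras without compact factors, and $\mathfrak h_\Delta^+$ maps onto it. For $D\le\Delta$, let $\mathfrak s_D$ be the image of $\mathfrak h_D$ in $\mathfrak s$. When $D$ is normal in $\Delta$, this is a $\Delta$-invariant family of ideals.

### 3.1 A density theorem

The following is a variant of Zimmer's principle that passing to a finite-measure extension changes an algebraic hull only up to compact groups; compare [18, Section 9.2].

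**Proposition 3.1.** *Let $N$ be normal in $\Delta$, and let $D\le\Delta$ satisfy $DN=\Delta$. Let $E$ be a $\Delta$-bundle on which $\mathfrak h_N$ acts trivially. Then every measurable $D$-invariant family of subspaces $U(x)\subseteq E(x)$ is preserved by $\mathfrak h_\Delta^+$.*

*Proof.* Let $\mathcal P$ be the set of measurable families $\nu(x)\in\mathrm{Prob}(\mathrm{Gr}\,E(x))$. Give it the weak-$*$ topology defined by the integrable families of continuous functions on $\mathrm{Gr}\,E(x)$. It is compact and convex, and $\Delta$ acts on it by affine homeomorphisms.

Let $\delta_U\in\mathcal P$ be the family of Dirac masses at $U(x)$, and let $C$ be the closed convex hull of $N\delta_U$. As $D$ fixes $\delta_U$ and normalizes $N$, the set $C$ is $\Delta$-invariant.

*Claim: $N$ has exactly one fixed point in $C$.*

By Lemma 2.4(2), $E$ has an $N$-invariant inner product. For a subspace $S\subseteq E(x)$, let $p_S$ be the orthogonal projection onto $S$. Give $\mathrm{End}\,E(x)$ the Hilbert–Schmidt norm, and let $m\ge1$ bound the rank of $E$. Set
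$$\Phi_x(S)=\big((2m)^{-k}p_S^{\otimes k}\big)_{k\ge0}\ \in\ \mathcal H_x:=\bigoplus_{k\ge0}(\mathrm{End}\,E(x))^{\otimes k},$$
where the sum is a Hilbert sum. These vectors have uniformly bounded norm. Integrating $\Phi_x$ against $\nu(x)$ defines a map
$$\Phi\colon\mathcal P\to\mathcal H:=\int_X^\oplus\mathcal H_x\,d\mu(x).$$

The group $N$ acts orthogonally on $\mathcal H$, because it preserves $\mu$ and the inner product. The map $\Phi$ is affine, $N$-equivariant, and continuous for the weak topology of $\mathcal H$. It is injective, since polynomials in the entries of $p_S$ are dense in $C(\mathrm{Gr}\,E(x))$.

Thus $\Phi(C)$ is the closed convex hull of an orbit in an orthogonal representation. Its element of least norm is fixed. All its elements have the same orthogonal projection onto the space of fixed vectors, so it has no other fixed point. This proves the claim.

Let $\nu$ be the $N$-fixed point of $C$. Since $N$ is normal, uniqueness implies that $\Delta$ fixes $\nu$.

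We next show that $U(x)$ lies in the support of $\nu(x)$. The function
$$f(x,S)=\min\{\|p_S-p_{S'}\| : S'\in\operatorname{supp}\nu(x)\}$$
is bounded, measurable in $x$, continuous in $S$, and $N$-invariant. Integration of $f$ is therefore a continuous, affine, $N$-invariant function on $\mathcal P$, and so is constant on $C$. It vanishes at $\nu$, hence at $\delta_U$. This gives $U(x)\in\operatorname{supp}\nu(x)$.

Finally, write $E=E'/E''$. Taking preimages of subspaces in $E'$ turns $\nu$ into a $\Delta$-field, so $\mathfrak h_\Delta\subseteq\mathfrak g_\nu$. By Theorem 2.1(2), $\mathfrak h_\Delta^+(x)$ preserves $U(x)$. ∎

**Corollary 3.2.** *If $N$ is normal in $\Delta$ and $DN=\Delta$, then $\mathfrak s_D+\mathfrak s_N=\mathfrak s$.*

*Proof.* Put $E=\mathfrak s/\mathfrak s_N$, and let $U$ be the image of $\mathfrak s_D$ in $E$. The hull $\mathfrak h_N$ acts trivially on $E$, and $U$ is $D$-invariant. By Proposition 3.1, $U$ is preserved by $\mathfrak h_\Delta^+$, so it is a family of ideals of $E$.

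It follows that $\mathfrak h_D$ acts trivially on the $D$-bundle $E/U$. Lemma 2.4(2) gives a $D$-invariant positive semidefinite form $q$ on $E$ with kernel $U$.

Now apply Proposition 3.1 to $\mathbb Rq\subseteq E^*\otimes E^*$. By (L2), $\mathfrak h_\Delta^+$ acts trivially on $E/U$. The semisimple algebra $E/U$ thus has trivial adjoint representation, so it is zero. ∎

### 3.2 Commuting subgroups

The splitting of hulls for actions of products is due to Furman and Monod [10]. We prove the version needed here.

**Proposition 3.3.** *If $\Delta=AB$ for commuting subgroups $A$ and $B$, then $\mathfrak s=\mathfrak s_A\oplus\mathfrak s_B$.*

*Proof.* By Corollary 3.2, it suffices to show that $\mathfrak c=\mathfrak s_A\cap\mathfrak s_B$ is zero. This is a $\Delta$-invariant family of ideals, hence of direct factors, of $\mathfrak s$. Let $\pi\colon\mathfrak h_\Delta\to\mathfrak c$ be the projection. Then $\mathfrak h_\Delta$ acts on $\mathfrak c$ through $\mathrm{ad}\circ\pi$, and
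$$\pi(\mathfrak h_A)=\pi(\mathfrak h_B)=\mathfrak c. \tag{3.1}$$

Let $\Omega$ be the $A$-space of Theorem 2.2. The group $A\times B$ acts nonsingularly on $\Omega\times X$ by $(a,b)(\omega,x)=(a\omega,abx)$, with cocycle $\alpha(ab,x)$. Let $\mathfrak a(\omega,x)$ be the hull of $A$ for this action. It has three properties.

- It is contained in $\mathfrak h_A(x)$, because $A$-fields on $X$ pull back to $\Omega\times X$.
- It is amenable. Indeed, the full flag manifold of $V$ lies in $\mathrm{Gr}(V^{\oplus\dim V})$, and Theorem 2.2(1) provides an $A$-field supported on it. By Theorem 2.1(2), $\mathfrak a^+$ preserves a full flag, so $\mathfrak a^+=0$.
- It is normalized by $\mathfrak h_B(x)$. Indeed, by (H3) and Fubini's theorem, $x\mapsto\mathfrak a(\omega,x)$ is a $B$-subbundle over $X$ for almost every $\omega$, and (H1) applies.

Together with (3.1), these properties show that $\pi(\mathfrak a)$ is an amenable ideal of $\mathfrak c$. It is therefore zero. Lemma 2.4(2), applied over $\Omega\times X$, gives an $A$-invariant family of inner products $q(\omega,x)$ on $\mathfrak c(x)$.

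Let $\mathcal Q$ be the space of measurable inner products on $\mathfrak c$ over $X$, with the metric
$$d(q,q')=\int_X\min\Big\{1,\ \sup_{0\ne v\in\mathfrak c(x)}\Big|\log\frac{q_x(v,v)}{q'_x(v,v)}\Big|\Big\}\,d\mu(x),$$
where the integrand is taken to be zero if $\mathfrak c(x)=0$. This space is separable, and $A$ acts on it isometrically because $\mu$ is invariant.

The map $\omega\mapsto q(\omega,\cdot)$ is measurable and equivariant, so it is essentially constant by Theorem 2.2(2). Hence $\mathfrak c$ has an $A$-invariant inner product over $X$. By (H1) and (L2), $\mathfrak h_A^+$ acts trivially on $\mathfrak c$. On the other hand, $\pi(\mathfrak h_A^+)=\mathfrak c$ by (3.1) and (L1). Thus $\mathfrak c=0$. ∎

## 4 Nonlinearity for cocycles

### 4.1 Algebraic part

Let $h=\mathrm{diag}(1,-1)\in\mathfrak{sl}_2$. For a homomorphism $\varphi\colon\mathfrak{sl}_2\to\mathfrak g$, put
$$e(\varphi)=\mathrm{tr}\big(\varphi(h)^2\big).$$
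Up to normalization, this is the Dynkin index of $\varphi$. It is an integer between $0$ and $(\dim V)^3$, and it is positive unless $\varphi=0$.

For a subalgebra $\mathfrak l\subseteq\mathfrak g$, define
$$i(\mathfrak l)=\max\{e(\varphi) : \varphi\colon\mathfrak{sl}_2\to\mathfrak l\ \text{ a homomorphism}\}.$$
The function $i$ is bounded, semialgebraic, and invariant under conjugation by $G$.

**Proposition 4.1.** *Let $\mathfrak h\subseteq\mathfrak g$ be a subalgebra, and let $\mathfrak s=\mathfrak h/\mathfrak r(\mathfrak h)=\mathfrak s_1\oplus\mathfrak s_2$ be a decomposition into ideals. Let $\mathfrak a,\mathfrak d\subseteq\mathfrak h$ be subalgebras. Suppose that the image of $\mathfrak a$ lies in $\mathfrak s_1$, and that the image $\bar{\mathfrak d}$ of $\mathfrak d$ projects onto both $\mathfrak s_1$ and $\mathfrak s_2$. Then $i(\mathfrak d)\ge i(\mathfrak a)$, and the inequality is strict if $\mathfrak s_2\ne0$.*

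*Proof.* Identify $\mathfrak s$ with the sum of the noncompact simple ideals of a Levi subalgebra of $\mathfrak h$. This defines $e(\psi)$ for homomorphisms $\psi\colon\mathfrak{sl}_2\to\mathfrak s$.

By Malcev's theorem, any homomorphism $\varphi\colon\mathfrak{sl}_2\to\mathfrak h$ can be conjugated into this Levi subalgebra by exponentials of elements of the solvable radical. The conjugate has no component in the compact ideals. Such a conjugation changes neither traces nor the projection $\bar\varphi$ of $\varphi$ to $\mathfrak s$. Hence
$$e(\varphi)=e(\bar\varphi). \tag{4.1}$$

Commuting semisimple subalgebras are orthogonal for the trace form, since $\mathrm{tr}([u,v]w)=\mathrm{tr}(u[v,w])$. Therefore, if $\psi,\psi'\colon\mathfrak{sl}_2\to\mathfrak s$ have commuting images, then
$$e(\psi+\psi')=e(\psi)+e(\psi'). \tag{4.2}$$

Let $p_j\colon\mathfrak s\to\mathfrak s_j$ be the projections. An amenable ideal of $\bar{\mathfrak d}$ projects to an amenable ideal of each $\mathfrak s_j$, and so vanishes. Thus $\bar{\mathfrak d}$ is semisimple without compact factors.

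Choose $\varphi\colon\mathfrak{sl}_2\to\mathfrak a$ with $e(\varphi)=i(\mathfrak a)$. By (L1), there is $\psi\colon\mathfrak{sl}_2\to\bar{\mathfrak d}$ with $p_1\psi=\bar\varphi$. For each simple ideal of $\bar{\mathfrak d}$ in which $\psi$ has zero component, choose a nonzero homomorphism from $\mathfrak{sl}_2$ into that ideal. Let $\psi'$ be the sum of these homomorphisms.

Then $\chi=\psi+\psi'$ is a homomorphism whose image lies in no proper ideal of $\bar{\mathfrak d}$. In particular, $p_2\chi\ne0$ if $\mathfrak s_2\ne0$. By (4.2),
$$e(\chi)=e(p_1\chi)+e(p_2\chi)=e(\bar\varphi)+e(p_1\psi')+e(p_2\chi).$$
Lifting $\chi$ to $\mathfrak d$ and using (4.1), we obtain $i(\mathfrak d)\ge i(\mathfrak a)+e(p_2\chi)$. ∎

### 4.2 Proof of Theorem 1.5

Let $F,a,b,t$ be as in Definition 1.2, and put
$$A=a(F),\qquad \Delta=AB,\qquad D=\{a(g)b(g):g\in F\}.$$
Then $D$ is a subgroup, and $DA=DB=\Delta$.

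Proposition 3.3 gives $\mathfrak s=\mathfrak s_A\oplus\mathfrak s_B$. Corollary 3.2, applied with $N=B$ and with $N=A$, shows that $\mathfrak s_D$ projects onto both summands. By Proposition 4.1,
$$i(\mathfrak h_D(x))\ge i(\mathfrak h_A(x)), \tag{4.3}$$
with strict inequality wherever $\mathfrak s_B(x)\ne0$.

By (1.1), $tDt^{-1}=A$. Hence (H3) gives $i(\mathfrak h_A(tx))=i(\mathfrak h_D(x))$. Since $t$ preserves $\mu$, the two sides of (4.3) have the same finite integral.

It follows that $\mathfrak s_B=0$ almost everywhere. This means that $\mathfrak h_B\subseteq\mathfrak r(\mathfrak h_\Delta)$, so $\mathfrak h_B$ is amenable. Lemma 2.4(1) completes the proof. ∎

## 5 Application to rigid actions

Let $\mathcal G$, $\hat M$ and $P\le G$ be as in Definition 1.1. We may replace $\hat M$ by $\hat M\times_PG$, on which $\mathcal G$ still acts properly. Indeed, every compact subset of this bundle lies in a set $K_1K_2$, with $K_1\subset\hat M$ and $K_2\subset G$ compact. If $\gamma K_1K_2$ meets $K_1K_2$, then $\gamma K_1$ meets $K_1(K_2K_2^{-1}\cap P)$, which is compact because $P$ is closed.

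We therefore assume $P=G$. A Borel section $s\colon M\to\hat M$ defines a cocycle $\alpha$ by
$$\rho(\gamma)s(x)=s(\gamma x)\alpha(\gamma,x).$$
Passing to a cohomologous cocycle amounts to changing the section.

### 5.1 From the cocycle to the group

The use of properness to transfer information from a cocycle to the acting group goes back to Zimmer [19] and Gromov [14]. We need the following instance.

**Proposition 5.1.** *Let a countable group $B$ act through $\rho\colon B\to\mathcal G$, preserving a Borel probability measure $\mu'$ on $M$. Suppose that, for some Borel section $s$, the cocycle $\alpha$ takes values $\mu'$-almost everywhere in a closed amenable subgroup $L\le G$. Let $\bar B$ be the closure of $\rho(B)$ in $\mathcal G$. Then the discrete group $\Lambda=\bar B/\bar B^0$ is amenable.*

*Proof.* By Reiter's condition, there are probability measures $m_j$ on $L$ with $\|lm_j-m_j\|\to0$ for every $l\in L$, where the norm is total variation. Let $\eta_j$ be the image of $\mu'\times m_j$ under the map $(x,l)\mapsto s(x)l$.

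For $b\in B$, invariance of $\mu'$ and dominated convergence give
$$\|\rho(b)\eta_j-\eta_j\|\le\int_M\|\alpha(b,x)m_j-m_j\|\,d\mu'(x)\longrightarrow0. \tag{5.1}$$

The Lie group $\bar B$ acts properly on $\hat M$. So there is a continuous function $f\ge0$ on $\hat M$ such that
$$\int_{\bar B}f(\gamma^{-1}y)\,d\gamma=1\qquad\text{for all }y\in\hat M,$$
where $d\gamma$ is left Haar measure.

Let $\theta_y\in\mathrm{Prob}(\Lambda)$ be the image of the measure $f(\gamma^{-1}y)\,d\gamma$. The map $y\mapsto\theta_y$ is Borel and $\bar B$-equivariant. By (5.1), the probability measures $\int\theta_y\,d\eta_j(y)$ on $\Lambda$ are asymptotically invariant under each element of $\rho(B)$.

Since $\bar B^0$ is open in $\bar B$, the group $\rho(B)$ maps onto $\Lambda$. Thus $\Lambda$ satisfies Reiter's condition. ∎

*Proof of Theorem 1.6.* Put $B_0=B\cap\Gamma_0$, and let $\bar B$ be the closure of $\rho(B_0)$ in $\mathcal G$. We treat its group of components and its identity component in turn.

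Induce the action and the bundle from $\Gamma_0$ to $\Gamma$. The space $X=\Gamma\times_{\Gamma_0}M$ is a finite union of copies of $M$, and carries a $\Gamma$-invariant probability measure. Apply Theorem 1.5 to the cocycle of the principal bundle $\Gamma\times_{\Gamma_0}\hat M$.

Among the $B$-ergodic components for which the conclusion holds, choose one giving positive measure to the original copy of $M$. Its normalized restriction $\mu'$ to that copy is $B_0$-invariant. Over $\mu'$, the cocycle of $B_0$ is cohomologous to one with values in a closed amenable subgroup of $G$. By Proposition 5.1, $\bar B/\bar B^0$ is amenable.

Next consider the representation $\mathrm{Ad}\circ\rho$ of $\Gamma_0$ on the Lie algebra of $\mathcal G$. The induced representation of $\Gamma$ is finite-dimensional, and its restriction to $\Gamma_0$ contains $\mathrm{Ad}\circ\rho$. By Theorem 1.3, $\mathrm{Ad}\,\rho(B_0)$ is virtually solvable, and hence so is its closure. The connected group $\mathrm{Ad}(\bar B^0)$ is therefore solvable. The kernel of $\mathrm{Ad}$ on $\bar B^0$ is central, so $\bar B^0$ is solvable.

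Thus $\rho(B_0)$ has the solvable normal subgroup $\rho(B_0)\cap\bar B^0$, with amenable quotient $\bar B/\bar B^0$. It is therefore amenable. ∎

### 5.2 Conclusion

*Proof of Corollary 1.7.* We first recall the configuration of [8]. Write $F_n=F*\langle y\rangle$, with $F$ free of rank $n-1$, and let $\iota_w$ denote conjugation by $w\in F_n$.

For $g\in F$, let $a(g)$ be the automorphism that fixes $F$ pointwise and sends $y$ to $yg$, and put $b(g)=\iota_g$. The maps $a$ and $b$ are homomorphisms with commuting images. With $t=\iota_y$, we have
$$a(g)\,t\,a(g)^{-1}=\iota_{yg}=t\,b(g),$$
which is equivalent to (1.1). Hence $B=b(F)$ is an FP-subgroup of $\mathrm{Aut}(F_n)$.

For $n\ge3$, the group $B$ is nonabelian free, and so is its intersection with any finite-index subgroup $\Gamma_0$. By Theorem 1.6, this intersection has amenable image in every rigid action of $\Gamma_0$ preserving a probability measure. Such an action cannot be faithful.

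For $n\ge4$, extend automorphisms of $F$ to $F_n$ by fixing $y$. If such an extension equals $\iota_w$, then $w$ centralizes $y$ and normalizes $F$, which forces $w=1$. So $\mathrm{Aut}(F_{n-1})$ embeds in $\mathrm{Out}(F_n)$, and the statement for $\mathrm{Out}(F_n)$ follows from the previous case.

An isometric action on a closed pseudo-Riemannian manifold is rigid and preserves a finite volume. It remains only to construct faithful isometric actions for $n\le2$, and the case $n=1$ is clear.

The group $\mathrm{Aut}(F_2)$ has a subgroup of index two isomorphic to the quotient of the braid group $\mathrm{Br}_4$ by its center [6]. The Lawrence–Krammer representation of $\mathrm{Br}_4$ is faithful [17], and it is unitary for suitable algebraically independent parameters [4]. Let $K$ be the closure of its image. Then $\mathrm{Br}_4/Z(\mathrm{Br}_4)$ embeds in the compact Lie group $K/Z(K)$, and so has a faithful orthogonal representation. Inducing this representation to $\mathrm{Aut}(F_2)$ gives a faithful isometric action on a round sphere. ∎

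**Remark 5.2.** Since compactness is not required, Corollary 1.7 also excludes structures defined only on an open set. For example, when $n\ge3$, the action on $K^n$ from Section 1.2 preserves no rigid geometric structure on any nonempty invariant open subset. A component of such a subset has a stabilizer of finite index, because the invariant volume is finite. That stabilizer acts faithfully on the component by analyticity.

**Remark 5.3.** Guirardel and Horbez proved that $\mathrm{Out}(F_n)$ is measure equivalence rigid for $n\ge 3$ [15]. In a measure equivalence coupling, both groups have fundamental domains of finite measure. In the coupling of Section 5.1, only the quotient by the structure group is assumed to have finite measure.
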